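\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Dc}{\Delta_{\mathrm{circ}}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}

\begin{document}

\title{On the optimal ranking of circulant tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best ranking of a random tournament on $n$ vertices agrees with half of the arcs plus $O(n^{3/2})$, and no tournament does better in order of magnitude. The standard explicit substitutes, the Paley tournaments, are known to satisfy this bound up to a factor $\log n$. We prove that an unbounded factor is necessary, and that it is necessary for every sequence of circulant tournaments. For the Paley tournament of every large prime order $p$ we obtain a ranking with excess at least $(1/(2\pi)+o(1))p^{3/2}\log\log p$. We also show that there are circulant tournaments of every odd order with excess $O(n^{3/2}\log\log n)$. The lower bounds combine Weil's estimate for character sums with higher order Fourier analysis, applied to the eigenvalues of the tournament.
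\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tournament on $n$ vertices. A \emph{ranking} of $T$ is a bijection $\sigma$ from its vertices to $[n]:=\{1,\dots,n\}$, and an arc $x\to y$ is \emph{consistent} with $\sigma$ if $\sigma(x)<\sigma(y)$. We write the largest number of arcs consistent with a ranking as
$$\frac12\binom n2+\Delta(T).$$
The study of $\Delta(T)$ goes back to Erd\H os and Moon \cite{EM}. Spencer \cite{Sp1}, \cite{Sp2} proved that
\begin{equation}\label{Spencer}
\min_T\Delta(T)\asymp n^{3/2},
\end{equation}
and Fernandez de la Vega \cite{FV} gave a short proof that almost all tournaments satisfy $\Delta(T)\ll n^{3/2}$.

Erd\H os and Moon also raised the problem of constructing such tournaments explicitly. The classical candidate is the \emph{Paley tournament} $T_p$, where $p\equiv3\pmod4$ is prime. Its vertex set is $\F_p$, and $x\to y$ when $y-x$ is a non-zero square. Alon and Spencer \cite[Theorem 9.1.1]{AS} showed that
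\begin{equation}\label{AlonSpencer}
\Delta(T_p)\ll p^{3/2}\log p,
\end{equation}
and Alon \cite{Al2} used these tournaments to prove that the feedback arc set problem for tournaments is NP-hard. Satake \cite{Sa1}, \cite{Sa2} extended \eqref{AlonSpencer} to other regular tournaments with small eigenvalues. To our knowledge, \eqref{AlonSpencer} is still the best order of magnitude proved for an explicit family, and it has not been known whether Paley tournaments attain the optimal order \eqref{Spencer} along some sequence of primes.

We answer this question in the negative, and we do so for all \emph{circulant} tournaments, that is, tournaments on $\Z/n\Z$ which are invariant under translation. For odd $n$, let $\Dc(n)$ be the minimum of $\Delta(T)$ over circulant tournaments of order $n$.

\begin{thm}\label{Main}
As $n\to\infty$ through the odd integers, we have
$$\frac{\Dc(n)}{n^{3/2}}\longrightarrow\infty\qquad\text{and}\qquad \frac{\Dc(n)}{n^{3/2}}\ll\log\log n.$$
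\end{thm}

\begin{rem}
Theorem \ref{Main} shows that a construction attaining \eqref{Spencer} cannot be circulant. It does not provide such a construction, and that problem remains open. The proof of the lower bound uses compactness and gives no rate of divergence.
\end{rem}

The lower bound is proved by showing that a circulant tournament with $\Delta(T)\ll n^{3/2}$ would contain, in an averaged sense, a copy of every Paley tournament. It therefore rests on the following quantitative result.

\begin{thm}\label{Paley}
For every large prime $p\equiv3\pmod4$ we have
$$\Delta(T_p)\ge\frac{p^{3/2}}{2\pi}\Big(\log\log p-O\big((\log\log\log p)^2\big)\Big).$$
\end{thm}

For comparison, the natural ranking $0,1,\dots,p-1$ has excess $p^{3/2}L(1,\chi)/(2\pi)$, where $\chi$ is the Legendre symbol. This is $\gg p^{3/2}\log\log p$ for a sparse set of primes \cite{BCE}, but it has order $p^{3/2}$ for typical $p$. Our proof uses an idea of Montgomery \cite{Mo}, who produced large values of Fekete polynomials by prescribing about $\log p$ Legendre symbols with the help of Weil's bound. In the ranking problem the relevant symbols are at first $\chi(1),\chi(2),\dots$, which cannot be prescribed. We get around this by cutting $\F_p$ into cells, which replaces them by symbols that depend on free parameters.

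Theorem \ref{Paley} has an interpretation in terms of voting. Alon \cite{Al1} proved that every tournament on $n$ vertices is the majority relation of a family of rankings in which each arc wins by a relative margin $\gg n^{-1/2}$, and that this is best possible in general. Since the automorphism group of $T_p$ is transitive on arcs, applying all automorphisms to an optimal ranking gives every arc the margin $4\Delta(T_p)/(p(p-1))$. We deduce

\begin{cor}
The tournament $T_p$ is the majority relation of a family of rankings in which every arc wins by a relative margin at least
$(2/\pi+o(1))(\log\log p)/\sqrt p$.
\end{cor}

Theorems \ref{Main} and \ref{Paley} suggest the following conjecture.

\begin{con}
We have $\Dc(n)\asymp n^{3/2}\log\log n$ and $\Delta(T_p)\asymp p^{3/2}\log\log p$.
\end{con}

The quantity $\Delta(T)$ measures the triangular truncations of a matrix after a rearrangement of its rows and columns. For the Fourier matrix and $\ell^2$ coefficients, such truncations were studied by Karagulyan \cite{Ka}, and Lewko \cite{Le} has recently used Szemer\'edi's theorem to locate a prescribed bad ordering inside a large trigonometric system. Our argument also locates a fixed bad configuration inside a large one. However, rankings only see bounded coefficients, and here the matrix is unknown.

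In Section 2 we reduce the lower bound of Theorem \ref{Main} to Theorem \ref{Paley} and to a statement on quadratic patterns in bounded sequences. Theorem \ref{Paley} is proved in Section 3, and the statement on patterns in Sections 4 and 5. Section 6 contains the proof of the upper bound of Theorem \ref{Main}. We write $e(t):=\exp(2\pi it)$ and $e_n(t):=e(t/n)$, and we use $\ex$ both for expectations and for averages over finite sets.

\section{The lower bound in Theorem \ref{Main}: Strategy and main ingredients}

The \emph{matrix} of a tournament is given by $M(x,y)=1$ if $x\to y$, $M(x,y)=-1$ if $y\to x$, and $M(x,x)=0$. For every real function $W$ on the vertices we have
\begin{equation}\label{Basic}
\Big|\sum_{x,y}M(x,y)\sgn\big(W(y)-W(x)\big)\Big|\le4\Delta(T),
\end{equation}
as one sees by breaking ties at random. Equality holds for an optimal ranking. It is convenient to allow weights, and different orderings of the rows and columns. For a complex matrix $A$, we define
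$$\|A\|_{<}:=\max\Big|\sum_{x,y}A(x,y)\,u(x)v(y)\sgn\big(V(y)-U(x)\big)\Big|,$$
where the maximum is over real functions $U,V$ and complex functions $u,v$ with $|u|,|v|\le1$.

\begin{lem}\label{Decouple}
If $M$ is the matrix of a tournament $T$, then $\|M\|_<\le384\,\Delta(T)$.
\end{lem}

\begin{proof}
Fix $W$, and let $D(S)$ be the sum in \eqref{Basic} restricted to $x,y\in S$. Redefine $W$ outside $S$ to be a very large constant, then a very negative one, and average. This gives $|D(S)|\le4\Delta(T)$. For disjoint sets $A,B$ it follows that
$$\Big|\sum_{x\in A,\,y\in B}M(x,y)\sgn(W(y)-W(x))\Big|=\frac{|D(A\cup B)-D(A)-D(B)|}2\le6\Delta(T).$$
Now let $A,B,U,V$ be arbitrary. Choose a uniformly random set $S$ of vertices, put $W=U$ on $S$ and $W=V$ elsewhere, and apply the last bound to $A\cap S$ and $B\setminus S$. Since $M$ vanishes on the diagonal, taking expectations yields
$$\Big|\sum_{x\in A,\,y\in B}M(x,y)\sgn(V(y)-U(x))\Big|\le24\Delta(T).$$
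By convexity the same bound holds with weights $u,v$ taking values in $[0,1]$. Splitting each complex weight into four such weights proves the lemma.
\end{proof}

The matrix of a circulant tournament has the form $M(x,y)=\varepsilon(y-x)$, where $\varepsilon$ is an odd function on $\Z/n\Z$ with $\varepsilon(z)=\pm1$ for $z\ne0$. We normalize its eigenvalues by putting
\begin{equation}\label{Symbol}
s(\xi):=\frac1{i\sqrt n}\sum_{z\bmod n}\varepsilon(z)e_n(\xi z)\qquad(\xi\in\Z).
\end{equation}
This is a real function of period $n$. The next lemma, a transference principle in the spirit of de Leeuw \cite{dL}, tests $s$ along two-dimensional progressions. For a prime $\ell$ we let
$$Q_\ell(x,y):=e_\ell\big(-(y_1-x_1)(y_2-x_2)\big)\qquad(x,y\in\F_\ell^2).$$

\begin{lem}\label{Transfer}
For every prime $\ell$ there is an absolutely summable function $\rho:\Z^2\to\mathbb C$ such that
\begin{equation}\label{RhoQ}
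\Big|\sum_{h\in\Z^2}\rho(h)e_\ell(h_1h_2)\Big|=\frac{\|Q_\ell\|_<}{\ell^3},
\end{equation}
and such that for every circulant tournament, every $a\in\Z$ and every $b\in\Z^2$,
\begin{equation}\label{RhoS}
\Big|\sum_{h\in\Z^2}\rho(h)s(a+h\cdot b)\Big|\le\frac{\|M\|_<}{n^{3/2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $k_0(x,y)=u(x)v(y)\sgn(V(y)-U(x))$ attain the maximum defining $\|Q_\ell\|_<$. For $\theta,\theta'\in(\R/\Z)^2$ put $k(\theta,\theta'):=k_0(\lfloor\ell\theta\rfloor,\lfloor\ell\theta'\rfloor)$, the integer parts being taken coordinatewise. The function $t\mapsto\int k(\theta,\theta+t)\,d\theta$ is continuous, and its Fourier coefficients are
$$\rho(h):=\frac{w(h_1)w(h_2)}{\ell^4}\sum_{x,y\in\F_\ell^2}k_0(x,y)e_\ell\big(-h\cdot(y-x)\big),\qquad w(j):=\Big(\frac{\sin(\pi j/\ell)}{\pi j/\ell}\Big)^2,$$
with $w(0)=1$. The sum of $w$ over any residue class modulo $\ell$ equals $1$. Hence $\rho$ is absolutely summable, and \eqref{RhoQ} follows from the identity
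$$\sum_{h\in\F_\ell^2}e_\ell(h_1h_2-h\cdot z)=\ell\,e_\ell(-z_1z_2).$$
For each $\theta$, the definition of $\|M\|_<$ gives
$$\Big|\sum_{x,y\bmod n}\varepsilon(y-x)e_n(a(y-x))\,k\Big(\theta+\frac{bx}n,\theta+\frac{by}n\Big)\Big|\le\|M\|_<.$$
The integral of this sum over $\theta$ equals $in^{3/2}\sum_h\rho(h)s(a+h\cdot b)$, which proves \eqref{RhoS}.
\end{proof}

The matrix $Q_\ell$ is useful because it contains the Paley tournament.

\begin{lem}\label{Contains}
For every prime $\ell\equiv3\pmod4$ we have $\|Q_\ell\|_<\ge4(\ell-1)\sqrt\ell\,\Delta(T_\ell)$.
\end{lem}

\begin{proof}
The factors $e_\ell(-x_1x_2)$ and $e_\ell(-y_1y_2)$ can be absorbed in $u$ and $v$, so we may replace $Q_\ell(x,y)$ by $e_\ell(x_1y_2+x_2y_1)$. Let $\chi$ be the Legendre symbol modulo $\ell$, and let $\sigma$ be an optimal ranking of $T_\ell$. At the points $x=(\lambda,-\lambda\xi)$ and $y=(\mu,\mu\eta)$ with $\lambda\mu\ne0$, take
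$$u(x)=\chi(\lambda),\quad v(y)=\chi(\mu),\quad U(x)=\sigma(\xi),\quad V(y)=\sigma(\eta),$$
and let $u,v$ vanish elsewhere. By the evaluation of the Gauss sum,
$$\sum_{\lambda,\mu\ne0}\chi(\lambda\mu)e_\ell(\lambda\mu(\eta-\xi))=(\ell-1)\,i\sqrt\ell\,\chi(\eta-\xi).$$
The lemma now follows from the case of equality in \eqref{Basic}.
\end{proof}

It remains to find the pattern $e_\ell(h_1h_2)$ among the averages of the patterns $s(a+h\cdot b)$. This is the content of the following theorem, which is proved in Sections 4 and 5. The essential point is that $c$ does not depend on $\alpha$, $H$ or $\eta$.

\begin{thm}\label{Patterns}
Let $K\ge1$, and let $\NN$ be an infinite set of positive integers. For $n\in\NN$ let $s_n:\Z\to[-K,K]$. Suppose that, as $n\to\infty$ in $\NN$, we have $\ex_{x\in[n]}s_n(x)^2\to1$ and
\begin{equation}\label{Linear}
\sum_{x\in J}s_n(x)e(\theta x)=o(n),
\end{equation}
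uniformly in $\theta\in\R$ and in intervals $J\subset[n]$. Then there is $c>0$ with the following property. For all $\alpha\in\R$, $H\ge1$ and $\eta>0$, there are $n\in\NN$ and a finitely supported $\mu:\Z\times\Z^2\to\mathbb C$ with $\sum|\mu(a,b)|\le1$ such that
$$\Big|\sum_{a,b}\mu(a,b)s_n(a+h\cdot b)-c\,e(\alpha h_1h_2)\Big|\le\eta$$
for all $h\in\HH:=\Z^2\cap[-H,H]^2$.
\end{thm}

\begin{proof}[Proof of the lower bound of Theorem \ref{Main}]
Suppose that it fails. By Lemma \ref{Decouple} there are $K\ge1$ and circulant tournaments with $\|M\|_<\le Kn^{3/2}$ for all $n$ in an infinite set $\NN$. Define $s_n$ by \eqref{Symbol}. Taking $U=0$, $V=1$ and additive characters for $u,v$ shows that $|s_n|\le K$. Parseval's identity gives $\ex_{x\in[n]}s_n(x)^2=1-1/n$. Moreover, by \eqref{Symbol} the sum in \eqref{Linear} is
$$\ll\frac1{\sqrt n}\sum_{z\bmod n}\min\Big(n,\frac1{\|\theta+z/n\|}\Big)\ll\sqrt n\log n,$$
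where $\|t\|$ is the distance from $t$ to $\Z$. Thus Theorem \ref{Patterns} applies, and provides a constant $c>0$.

Fix a prime $\ell\equiv3\pmod4$ and take $\alpha=1/\ell$. Summing \eqref{RhoS} against $\mu$, we obtain
$$c\,\Big|\sum_{h\in\HH}\rho(h)e_\ell(h_1h_2)\Big|\le K+\eta\sum_{h\in\HH}|\rho(h)|+K\sum_{h\notin\HH}|\rho(h)|.$$
Let $\eta\to0$ and $H\to\infty$. By \eqref{RhoQ} and Lemma \ref{Contains},
$$4c\Big(1-\frac1\ell\Big)\frac{\Delta(T_\ell)}{\ell^{3/2}}\le K.$$
This contradicts Theorem \ref{Paley} when $\ell$ is large.
\end{proof}

\section{Ranking Paley tournaments: Proof of Theorem \ref{Paley}}

In this section $\chi$ is the Legendre symbol modulo a large prime $p\equiv3\pmod4$. We put
$$\gamma(h):=\frac1p\cot\frac{\pi h}p,\qquad F(t):=\sum_{0<|h|<p/2}\gamma(h)\chi(t+h).$$
Since $\gamma$ and $\chi$ are odd, $F$ is even. For $p\nmid z$ we have the finite Fourier expansion $1-2\{z/p\}=-i\sum_{0<|h|<p/2}\gamma(h)e_p(hz)$. Together with the Gauss sum, it gives
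\begin{equation}\label{Fformula}
\sum_{z\bmod p}\chi(z)e_p(tz)\big(1-2\{z/p\}\big)=\sqrt p\,F(t).
\end{equation}
In particular $F(0)=-2p^{-3/2}\sum_{z=1}^{p-1}z\chi(z)$, which is positive by Dirichlet's class number formula.

Next, we have $1-2\|t\|=\sum_{m\in\Z}\nu_1(m)e(mt)$, where $\nu_1(0)=1/2$, $\nu_1(m)=2/(\pi m)^2$ for odd $m$, and $\nu_1(m)=0$ otherwise. Thus $\nu(m):=\prod_{j\le d}\nu_1(m_j)$ is a probability measure on $\Z^d$.

\begin{lem}\label{Cells}
For all $d\ge1$ and $a\in\F_p^d$ we have
$$4\Delta(T_p)\ge p^{3/2}\sum_{m\in\Z^d}\nu(m)F(m\cdot a).$$
\end{lem}

\begin{proof}
Let $\theta_0,\dots,\theta_d$ be independent and uniform in $\R/\Z$. Divide $\F_p$ into $2^d$ cells according to the values of $\lfloor2\{\theta_j+a_jx/p\}\rfloor$ for $1\le j\le d$. Arrange the cells in a uniformly random order, and rank the vertices inside each cell according to $\{\theta_0+x/p\}$. Call the resulting ranking $\sigma$.

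Let $z=y-x\ne0$. The vertices $x,y$ lie in the same cell with probability $\prod_j(1-2\|a_jz/p\|)$. In that case $x$ precedes $y$ with probability $1-\{z/p\}$, and otherwise with probability $1/2$. Hence
$$\ex\,\sgn(\sigma(y)-\sigma(x))=\big(1-2\{z/p\}\big)\sum_{m\in\Z^d}\nu(m)e_p\big((m\cdot a)z\big).$$
We conclude by \eqref{Basic} and \eqref{Fformula}.
\end{proof}

To choose $a$ we need the following consequence of Weil's bound.

\begin{lem}\label{Weil}
Let $\psi_1,\dots,\psi_j$ be non-constant affine forms on $\F_p^d$, with $j\ge1$, none of which is a scalar multiple of another. Then
$$\Big|\ex_{a\in\F_p^d}\,\chi\big(\psi_1(a)\cdots\psi_j(a)\big)\Big|\le\frac{2j}{\sqrt p}.$$
\end{lem}

\begin{proof}
Write $a=a_0+tv$, where $a_0$ runs over the hyperplane $\psi_1=0$ and $v$ is a fixed vector transverse to it. No other $\psi_i$ vanishes identically on this hyperplane. So, outside a proportion at most $j/p$ of the points $a_0$, the polynomial $P(t)=\prod_i\psi_i(a_0+tv)$ has a simple zero at $t=0$. For these $a_0$, Weil's bound gives $|\sum_t\chi(P(t))|\le j\sqrt p$.
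\end{proof}

\begin{proof}[Proof of Theorem \ref{Paley}]
Put $L=\log\log p$, $d=\lceil2\log L\rceil$ and $B=\lceil L^2\rceil$. Let $\GG$ be the set of $m\in\Z^d\cap[-B,B]^d$ having at least one coordinate equal to $\pm1$. Then
\begin{equation}\label{Good}
1-\nu(\GG)\le\Big(1-\frac4{\pi^2}\Big)^d+O\Big(\frac dB\Big)\ll\frac1L.
\end{equation}
Let $\GG^+\subset\GG$ contain exactly one vector from each pair $\pm m$. The vectors in $\GG^+$ are primitive, hence pairwise non-proportional over $\mathbb Q$. They remain so modulo $p$, because $2B^2<p$. Put
$$R:=\Big\lfloor\frac{\log p}{4|\GG|}\Big\rfloor,\qquad \Sigma:=\sum_{0<|h|\le R}|\gamma(h)|.$$
Since $\log|\GG|\ll(\log L)^2$, we have
\begin{equation}\label{Sigma}
\Sigma=\frac2\pi\log R+O(1)=\frac2\pi L+O\big((\log L)^2\big).
\end{equation}

Consider the non-negative weight
$$W(a):=\prod_{m\in\GG^+}\ \prod_{0<|h|\le R}\big(1+\sgn(h)\chi(m\cdot a+h)\big).$$
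It has $|\GG|R\le(\log p)/4$ factors, so its expansion has at most $p^{1/4}$ terms. Lemma \ref{Weil} gives $\ex_aW(a)=1+O(p^{-1/5})$. Let $\psi$ be any non-constant affine form. Using the same lemma, and the fact that $\chi(\psi)^2=1$ outside a hyperplane, we find that
$$\ex_aW(a)\chi(\psi(a))=\sgn(h)\chi(\lambda)+O(p^{-1/5})$$
if $\psi(a)=\lambda(m\cdot a+h)$ for one of the forms occurring in $W$, and that this average is $O(p^{-1/5})$ otherwise.

We now estimate $\ex_aW(a)F(m\cdot a)$, using $\sum_h|\gamma(h)|\ll\log p$. If $m\in\GG^+$, then
$$\ex_aW(a)F(m\cdot a)=\Sigma+O(1),$$
and the same holds for all $m\in\GG$ since $F$ is even. If $m\notin\GG$ and $m\not\equiv0\pmod p$, then $m$ is proportional modulo $p$ to at most one element of $\GG^+$. Hence at most $2R$ values of $h$ contribute a main term. As $|\gamma(h)|$ decreases with $|h|$, the average is at least $-\Sigma-O(1)$. Finally, if $m\equiv0\pmod p$, the average is positive because $F(0)>0$. By \eqref{Good}, we obtain
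$$\ex_aW(a)\sum_m\nu(m)F(m\cdot a)\ge(2\nu(\GG)-1)\Sigma-O(1)=\Sigma-O(1).$$
Therefore $\sum_m\nu(m)F(m\cdot a)\ge\Sigma-O(1)$ for some $a$. The theorem follows from Lemma \ref{Cells} and \eqref{Sigma}.
\end{proof}

\section{Ingredients from higher order Fourier analysis, and the uniform case}

We use the terminology of Green and Tao \cite{GT2}, in the corrected version of their paper. We write $\|\cdot\|_{U^k}$ for the Gowers norms on $[n]$, and $\|\cdot\|_2$ for the normalized $L^2$ norm on $[n]$.

A filtered nilmanifold $X=G/\Gamma$ of degree at most $k$ comes with a filtration $G=G_{(0)}=G_{(1)}\ge G_{(2)}\ge\dots\ge G_{(k+1)}=\{1\}$ by connected rational subgroups satisfying $[G_{(i)},G_{(j)}]\subset G_{(i+j)}$, and with an adapted Mal'cev basis. Here $G$ is connected and simply connected, so real powers $g^t$ are defined. Integrals over nilmanifolds are taken with respect to the Haar probability measure. We shall not need the definition of an $(A,n)$-irrational polynomial sequence \cite[Appendix A]{GT2}, except for the fact that this condition becomes stronger as $A$ increases. We use the following four results.

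\medskip
\noindent\textbf{(A) The generalized von Neumann theorem} \cite[Proposition 7.1]{GT1}. Let $\psi_1,\dots,\psi_t:\Z^D\to\Z$ be fixed, non-zero, pairwise non-proportional linear forms. There is $k$ with the following property. Let $P\subset[-n,n]^D$ be a convex set on which all the forms take values in $[1,n]$, and let $f_1,\dots,f_t$ be uniformly bounded functions on $[n]$ with $\min_i\|f_i\|_{U^k}=o(1)$. Then $\sum_{\mathbf x\in P\cap\Z^D}\prod_if_i(\psi_i(\mathbf x))=o(n^D)$.

\medskip
\noindent\textbf{(B) The regularity lemma} \cite[Theorem 1.2]{GT2}, which rests on the inverse theorem of Green, Tao and Ziegler \cite{GTZ2}. Let $k\ge1$ and $\epsilon>0$, and let $\mathcal F$ be an increasing function with $\mathcal F(C)\ge C$. For every $f:[n]\to[0,1]$ there are $C=O_{k,\epsilon,\mathcal F}(1)$ and a decomposition $f=f_\nil+f_\sml+f_\unf$ into functions with values in $[-1,1]$, such that $\|f_\sml\|_2\le\epsilon$, $\|f_\unf\|_{U^{k+1}}\le1/\mathcal F(C)$, and
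$$f_\nil(x)=F(g(x)\Gamma,\ x\bmod q,\ x/n).$$
Here $G/\Gamma$ has degree at most $k$ and complexity at most $C$, the modulus $q$ and the Lipschitz norm of $F$ are at most $C$, and $g$ is an $(\mathcal F(C),n)$-irrational polynomial sequence.

\medskip
\noindent\textbf{(C) The counting lemma} \cite[Theorem 1.11]{GT2}. Let $\Psi=(\psi_1,\dots,\psi_t)$ be a fixed system of non-zero linear forms on $\Z^D$ which is translation invariant, meaning that $(1,\dots,1)\in\Psi(\R^D)$. Let $\Psi^{[i]}\subset\R^t$ be the span of the vectors $(\psi_1(\mathbf x)^i,\dots,\psi_t(\mathbf x)^i)$. Let $G^\Psi\le G^t$ be generated by the elements $(g^{v_1},\dots,g^{v_t})$ with $i\ge1$, $g\in G_{(i)}$ and $v\in\Psi^{[i]}$. Then $X^\Psi:=G^\Psi/(G^\Psi\cap\Gamma^t)$ is a subnilmanifold of $X^t$. Suppose that $g_n$ is $(A_n,n)$-irrational with $A_n\to\infty$. Then, for a fixed coset $\Lambda$ of a subgroup of index $\iota<\infty$ in $\Z^D$, convex sets $P\subset[-n,n]^D$, and a fixed continuous function $\Phi$ on $X^t$,
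$$\sum_{\mathbf x\in P\cap\Lambda}\Phi\Big(\big(g_n(\psi_j(\mathbf x))\Gamma\big)_{j\le t}\Big)=\frac{\operatorname{vol}(P)}{\iota}\int_{X^\Psi}\Phi+o(n^D).$$
The statement in \cite{GT2} is for Lipschitz functions, and extends to continuous ones by uniform approximation. The translate of $X^\Psi$ which appears there equals $X^\Psi$, because $G^\Psi$ contains the diagonal copy $G^\Delta$ of $G$.

\medskip
\noindent\textbf{(D) The converse of the inverse theorem} \cite[Appendix G]{GTZ1}. Let $X$ be fixed and of degree at most $k$, and let $\varphi$ be continuous on $X$. If the functions $f_n$ on $[n]$ are uniformly bounded and $\|f_n\|_{U^{k+1}}\to0$, then $\ex_{x\in[n]}f_n(x)\varphi(g_n(x)\Gamma)\to0$ for any polynomial sequences $g_n$.

\medskip
The proof of Theorem \ref{Patterns} splits into two cases. In the first one a Riesz product suffices.

\begin{proof}[Proof of Theorem \ref{Patterns} when $\|s_n\|_{U^k}\to0$ for every $k\ge2$]
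Let $\kappa>0$ be small in terms of $H$, $K$ and $\eta$. Let $\Omega_n$ be the set of $(a,b)\in\Z\times\Z^2$ with $|b_1|,|b_2|\le\kappa n$ and $1+2H\kappa n\le a\le n-2H\kappa n$. For $u\in[-1,1]^{\HH}$ put
$$\Phi_u(a,b):=\prod_{h\in\HH}\Big(1+\frac{u_h}Ks_n(a+h\cdot b)\Big)\ge0.$$
Expand this product, as well as its product with $s_n(a+h\cdot b)$. By (A), any term in which some $s_n(a+h'\cdot b)$ occurs to the first power has average $o(1)$ over $\Omega_n$. Hence $\ex_{\Omega_n}\Phi_u=1+o(1)$, and for $h\in\HH$,
\begin{align*}
\ex_{\Omega_n}\Phi_u(a,b)s_n(a+h\cdot b)&=\frac{u_h}K\,\ex_{\Omega_n}s_n(a+h\cdot b)^2+o(1)\\
&=\frac{u_h}K+O(KH\kappa)+o(1).
\end{align*}
Write $e(\alpha h_1h_2)=u_h+iu'_h$ with $u_h,u'_h$ real. For large $n$, the function $\mu=(\Phi_u+i\Phi_{u'})/(3|\Omega_n|)$ on $\Omega_n$ has the required properties, with $c=1/(3K)$.
\end{proof}

\section{Completing the proof of the lower bound: The structured case of Theorem \ref{Patterns}}

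We may now assume that there are $k\ge1$ and $\delta>0$ such that $\|s_n\|_{U^{k+1}}\ge\delta$ for infinitely many $n\in\NN$. We pass to subsequences of $\NN$ without changing notation. The first step is to attach to $(s_n)$ a function on a fixed nilmanifold.

\begin{lem}\label{Limit}
After passing to a subsequence, there are a filtered nilmanifold $X=G/\Gamma$, polynomial sequences $g_n$ which are $(A_n,n)$-irrational with $A_n\to\infty$, a residue class $r\bmod q$, a closed interval $I\subset(0,1)$ of positive length, and a measurable function $S:X\to[-K,K]$ with the following properties. If $P_n:=\{x\equiv r\bmod q:\ x/n\in I\}$, then
\begin{equation}\label{DefS}
\ex_{x\in P_n}s_n(x)\varphi(g_n(x)\Gamma)\longrightarrow\int_XS\varphi
\end{equation}
for all continuous $\varphi$. Moreover, $S$ is not invariant under $G_{(2)}$ as an element of $L^2(X)$.
\end{lem}

\begin{proof}
For $|f|\le3K$ we have $\|f\|_{U^{k+1}}^{2^{k+1}}\ll_{k,K}\|f\|_2$. So there is $\delta_1>0$ such that, for these functions, $\|f\|_2\le\delta_1$ implies $\|f\|_{U^{k+1}}\le\delta/3$. We apply (B) to $(s_n+K)/(2K)$ with $\epsilon=\delta_1/(4K)$.

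Say that $n$ is $(C,A)$-good if a decomposition as in (B) exists with $\mathcal F(C)$ replaced by $A$. We claim that there is an integer $C$ such that, for every $A$, infinitely many $n$ are $(C,A)$-good. Otherwise, for each integer $C$ there is $A(C)$ such that only finitely many $n$ are $(C,A(C))$-good. Take $\mathcal F$ with $\mathcal F(C)\ge A(\lceil C\rceil)$. By (B), every $n$ is then $(C,A(C))$-good for one of finitely many integers $C$, which is absurd.

Up to isomorphism there are only finitely many filtered nilmanifolds of complexity at most $C$. Using also the Arzel\`a--Ascoli theorem, we obtain along a subsequence a decomposition $s_n=s_\nil+s_\sml+s_\unf$ into functions bounded by $3K$, where
$$s_\nil(x)=F(g_n(x)\Gamma,\ x\bmod q,\ x/n)+o(1),\quad\|s_\sml\|_2\le\frac{\delta_1}2,\quad\|s_\unf\|_{U^{k+1}}\to0.$$
Here $X$, $q$ and the continuous function $F$ are fixed, the $o(1)$ is uniform in $x$, and $g_n$ is $(A_n,n)$-irrational with $A_n\to\infty$.

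For large $n$ the triangle inequality gives $\|s_\nil\|_{U^{k+1}}>\delta/3$, and so $\|s_\nil\|_2>\delta_1$. By the Stone--Weierstrass theorem, $s_\nil$ is uniformly approximated, to any fixed accuracy, by a sum of boundedly many terms $\varphi(g_n(x)\Gamma)e(\theta_nx)$ with fixed continuous $\varphi$. The $U^{k+1}$ norm is unchanged on multiplying by $e(\theta_nx)$. Thus (D) gives $\ex_{[n]}s_\unf s_\nil\to0$, and therefore
$$\ex_{[n]}s_ns_\nil\ge\|s_\nil\|_2\Big(\|s_\nil\|_2-\frac{\delta_1}2\Big)-o(1)\ge\frac{\delta_1^2}2-o(1).$$
Split $[n]$ according to $x\bmod q$ and to a fine fixed partition of the range of $x/n$, and discard the two end intervals. Since $F$ is uniformly continuous, we find $r$, $I$ and a continuous $\varphi$ for which the left side of \eqref{DefS} stays away from $0$ along a subsequence.

By (C), applied to the single form $\psi(x)=x$, the points $g_n(x)\Gamma$ with $x\in P_n$ equidistribute in $X$. By weak compactness, \eqref{DefS} therefore holds along a further subsequence for some $S$ with $|S|\le K$, and $S\ne0$.

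Suppose that $S$ is invariant under $G_{(2)}$. Then it is a non-zero function on the torus $G/G_{(2)}\Gamma$, so $\int S\varphi\ne0$ for some character $\varphi$ of this torus. The second differences of $g_n$ lie in $G_{(2)}$, so $\varphi(g_n(x)\Gamma)=e(\theta_nx+\theta'_n)$ for some real $\theta_n,\theta_n'$. On detecting the condition $x\equiv r\bmod q$ with additive characters, we see that \eqref{DefS} contradicts \eqref{Linear}.
\end{proof}

From now on $X$, $I$, $q$ and $S$ are fixed. The constant $c$ in Theorem \ref{Patterns} comes from the following lemma.

\begin{lem}\label{Periodic}
There are $z\in G_{(2)}$ and an integer $m\ne0$ such that the continuous function
$$f(t):=\int_XS(y)S(z^ty)\,dy$$
has period $1$, and $c_0:=\int_0^1f(t)e(-mt)\,dt>0$.
\end{lem}

\begin{proof}
Let $j\ge2$ be the largest index such that $S$ is not invariant under $G_{(j)}$. By the existence of a Mal'cev basis, $G_{(j)}$ is generated by one-parameter subgroups $\{z^t\}$ with $z\in\Gamma\cap G_{(j)}$. One of these does not fix $S$, and for this $z$ the function $f$ is not constant.

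The function $S$ descends to $G/G_{(j+1)}\Gamma$. The element $z$ acts trivially on this space, since it lies in $\Gamma$ and is central modulo $G_{(j+1)}$. Hence $f$ has period $1$. As $f$ is positive definite and not constant, it has a positive Fourier coefficient at some $m\ne0$.
\end{proof}

Now fix $H$, and let $\Psi$ be the system of forms $a+h\cdot b$ with $h\in\HH$. Then $\Psi^{[i]}$ consists of the restrictions to $\HH$ of the real polynomials of degree at most $i$. Let $\kappa>0$ be so small that the $2H\kappa$-neighbourhood of $I$ has closure in $(0,1)$. We put
$$\Omega_n:=\{(a,b):\ a\in P_n,\ b\in q\Z^2,\ |b_1|,|b_2|\le\kappa n\}$$
and
$$Y_n(a,b):=\big(g_n(a+h\cdot b)\Gamma\big)_{h\in\HH}.$$
By (C), the points $Y_n(a,b)$ equidistribute in $X^\Psi$. We next show that, in the limit, the conditional mean of $s_n(a+h\cdot b)$ given $Y_n(a,b)$ depends only on the coordinate $h$.

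\begin{lem}\label{Conditional}
After passing to a subsequence, for each $h\in\HH$ there is $S_h\in L^\infty(X)$ with $\|S_h-S\|_{L^1(X)}\ll KH\kappa/|I|$, such that
\begin{equation}\label{Cond}
\ex_{\Omega_n}\Phi(Y_n(a,b))\,s_n(a+h\cdot b)\longrightarrow\int_{X^\Psi}\Phi(Y)S_h(Y_h)\,dY
\end{equation}
for every continuous function $\Phi$ on $X^{\HH}$.
\end{lem}

\begin{proof}
Fix $h$. By equidistribution and weak compactness, we may assume that the left side of \eqref{Cond} converges to $\int_{X^\Psi}\Phi D$ for all $\Phi$, where $|D|\le K$.

Let $N\le G^\Psi$ be generated by the elements $(g^{v(j)})_{j\in\HH}$ with $g\in G_{(i)}$, $v\in\Psi^{[i]}$ and $v(h)=0$. This group is normalized by $G^\Delta$, and $g^{v(j)}=g^{v(j)-v(h)}g^{v(h)}$. It follows that $G^\Psi=NG^\Delta$, and hence that $N$ is the kernel of the projection $G^\Psi\to G$ onto the coordinate $h$.

We claim that $D$ is invariant under $N$. It suffices to show that the left side of \eqref{Cond} tends to $0$ when $\Phi(Y)=\Theta(Y)-\Theta(\omega Y)$, with $\Theta$ continuous and $\omega\in N$. Substitute $x=a+h\cdot b$, and apply the Cauchy--Schwarz inequality in $x\in[n]$. Since $|\Omega_n|\asymp n^3$, it is enough to prove that
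\begin{equation}\label{Glued}
\sum_{x,b,b'}\Phi\big(Y_n(x-h\cdot b,b)\big)\overline{\Phi\big(Y_n(x-h\cdot b',b')\big)}=o(n^5).
\end{equation}
The conditions of summation are that $(x-h\cdot b,b)$ and $(x-h\cdot b',b')$ belong to $\Omega_n$. They describe the intersection of a convex subset of $[-n,n]^5$ with a fixed lattice coset. We apply (C) to the translation invariant system $\Psi'$ formed by
$$\big(x+(j-h)\cdot b\big)_{j\in\HH}\qquad\text{and}\qquad\big(x+(j-h)\cdot b'\big)_{j\in\HH}.$$
Subtracting the $i$-th powers of these forms at $(x,b,0)$ and at $(x,0,0)$, we see that $\Psi'^{[i]}$ contains $(v,0)$ for every $v\in\Psi^{[i]}$ with $v(h)=0$. Thus $(\omega,1)\in G^{\Psi'}$. By the invariance of Haar measure,
$$\int_{X^{\Psi'}}\big(\Theta(Y)-\Theta(\omega Y)\big)\overline{\Phi(Y')}\,d(Y,Y')=0.$$
This proves \eqref{Glued}, and the claim.

The lift of $D$ to $G^\Psi$ therefore descends to $G^\Psi/N\cong G$. It is also invariant on the right under the diagonal copy of $\Gamma$. Hence $D(Y)=S_h(Y_h)$ almost everywhere, for some $S_h\in L^\infty(X)$.

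Finally, take $\Phi(Y)=\varphi(Y_h)$ with $|\varphi|\le1$. The coordinate $Y_h$ is Haar distributed on $X$. For fixed $b$, the integer $a+h\cdot b$ runs over a translate of $P_n$ by a multiple of $q$ of size at most $2H\kappa n$. Comparing \eqref{Cond} with \eqref{DefS}, we get $|\int(S_h-S)\varphi|\ll KH\kappa/|I|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Patterns} in the remaining case]
We take $c=c_0/(2K)$, where $z$, $m$ and $c_0$ are given by Lemma \ref{Periodic}. Let $\alpha$, $H$ and $\eta$ be given. Choose $\kappa$ so small that $\|S_h-S\|_{L^1(X)}\le\eta/2$ in Lemma \ref{Conditional}. Let $w$ be a continuous probability density on $G^\Psi$, supported in a compact neighbourhood of the identity so small that
$$\|S(\omega_h\,\cdot)-S\|_{L^1(X)}\le\eta/2$$
for all $h\in\HH$ and all $\omega$ in the support of $w$. Since $z\in G_{(2)}$ and $h_1h_2$ has degree $2$, the element
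$$\zeta_\beta:=\big(z^{\beta+\alpha h_1h_2/m}\big)_{h\in\HH}$$
belongs to $G^\Psi$ for every real $\beta$. For $y\in X$ write $y^\Delta=(y,\dots,y)\in X^\Psi$. We define a complex measure $\lambda$ on $X^\Psi$ by
$$\int\Theta\,d\lambda:=\frac1{2K}\int_{G^\Psi}\int_0^1\int_X\Theta(\omega\zeta_\beta y^\Delta)\,S(y)e(-m\beta)w(\omega)\,dy\,d\beta\,d\omega.$$
Its total variation is at most $1/2$. It is the convolution of $w$ with a finite measure on the compact homogeneous space $X^\Psi$, so it has a continuous density $\Phi$. We extend $\Phi$ continuously to $X^{\HH}$.

For this $\Phi$, the right side of \eqref{Cond} equals
$$\frac1{2K}\int_{G^\Psi}\int_0^1\int_XS(y)\,S_h\big(\omega_hz^{\beta+\alpha h_1h_2/m}y\big)e(-m\beta)w(\omega)\,dy\,d\beta\,d\omega.$$
Replacing $S_h$ by $S$, and then $\omega_h$ by the identity, changes this quantity by at most $\eta/2$ in total. What remains is
$$\frac1{2K}\int_0^1f\Big(\beta+\frac{\alpha h_1h_2}m\Big)e(-m\beta)\,d\beta=c\,e(\alpha h_1h_2).$$
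Put $\mu(a,b):=\Phi(Y_n(a,b))/|\Omega_n|$ on $\Omega_n$. By equidistribution, $\sum|\mu|\to\int_{X^\Psi}|\Phi|\le1/2$. By \eqref{Cond}, $\mu$ has the required properties for all large $n$ in our subsequence.
\end{proof}

\section{Proof of the upper bound of Theorem \ref{Main}}

For $y\in\R^{(n-1)/2}$, let $\varepsilon_y$ be the odd function on $\Z/n\Z$ with $\varepsilon_y(j)=y_j$ for $1\le j<n/2$. For $A,B\subset\Z/n\Z$ put $D_y(A,B):=\sum_{x\in A,\,x'\in B}\varepsilon_y(x'-x)$. We use the two norms
$$\|y\|_{\mathrm{sp}}:=\max_{\xi\bmod n}\Big|2\sum_jy_j\sin\frac{2\pi j\xi}n\Big|,\qquad\|y\|_{\mathrm{loc}}:=\max_{1\le k\le n}\ \max_{|A|,|B|\le k}\frac{|D_y(A,B)|}{k^{3/2}}.$$
The first is the operator norm of the associated circulant matrix, so that
\begin{equation}\label{Spectral}
|D_y(A,B)|\le\|y\|_{\mathrm{sp}}\sqrt{|A||B|}.
\end{equation}
We bound the second by Maurey's sampling argument and chaining, as is done for restricted isometries by Rudelson and Vershynin \cite{RV} and by Krahmer, Mendelson and Rauhut \cite{KMR}.

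\begin{lem}\label{Gaussian}
Let $g$ have independent standard Gaussian coordinates on some set of indices, and zero coordinates elsewhere. Then $\ex\|g\|_{\mathrm{loc}}\ll(\log n)^3$.
\end{lem}

\begin{proof}
Fix $k\le2n$. On the sets of size at most $k$, consider the metric
$$d(A,A'):=\max_\xi\Big|\sum_{x\in A}e_n(\xi x)-\sum_{x\in A'}e_n(\xi x)\Big|.$$
Its non-zero values lie in $[1,2k]$. By Parseval's identity, the standard deviation of $D_g(A,B)-D_g(A',B')$ is at most $\sqrt{2k}\,(d(A,A')+d(B,B'))$.

Let $0<t\le2k$, and let $A$ be non-empty. Sample $x_1,\dots,x_r$ independently from $A$, where $r=\lceil Ck^2t^{-2}\log n\rceil$ and $C$ is a large constant. By Hoeffding's inequality, with positive probability $(|A|/r)\sum_ie_n(\xi x_i)$ is within $t/2$ of $\sum_{x\in A}e_n(\xi x)$ for all $\xi$. Hence our metric space can be covered by at most $(k+1)n^r$ sets of diameter at most $t$. Dudley's entropy bound now gives
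$$\ex\max_{|A|,|B|\le k}|D_g(A,B)|\ll\sqrt k\int_0^{2k}\frac{k\log n}{\max(t,1/2)}\,dt\ll k^{3/2}(\log n)^2.$$
Dividing by $k^{3/2}$ and summing over the powers of two $k\le2n$ completes the proof.
\end{proof}

To control both norms for a vector of signs we use Spencer's partial colouring method \cite{Sp3}, in the following form due to Rothvoss \cite{Ro}. There are absolute constants $\delta_0,\epsilon_0,m_0>0$ with this property: if $m\ge m_0$, if $\mathcal K\subset\R^m$ is a symmetric closed convex set of standard Gaussian measure at least $e^{-\delta_0m}$, and if $y\in(-1,1)^m$, then some point of $(y+\mathcal K)\cap[-1,1]^m$ has at least $\epsilon_0m$ coordinates equal to $\pm1$.

\begin{lem}\label{Signs}
There is $y\in\{\pm1\}^{(n-1)/2}$ with $\|y\|_{\mathrm{sp}}\ll\sqrt n$ and $\|y\|_{\mathrm{loc}}\ll(\log n)^4$.
\end{lem}

\begin{proof}
Start with $y=0$. Suppose that $m$ coordinates of $y$ lie in $(-1,1)$, and that the others are $\pm1$. In the space of these $m$ coordinates, let
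$$\mathcal K:=\big\{x:\ \|x\|_{\mathrm{loc}}\le C(\log n)^3,\ \ \|x\|_{\mathrm{sp}}\le2t\sqrt m\big\},\qquad t:=C\sqrt{\log(2n/m)},$$
where $C$ is a large constant. By Lemma \ref{Gaussian}, the first condition defines a symmetric convex set of Gaussian measure at least $1/2$. The second defines an intersection of $n$ symmetric slabs, each of measure at least $1-2e^{-t^2/2}$. By the \v Sid\'ak--Khatri inequality, $\mathcal K$ has measure at least
$$\tfrac12\big(1-2e^{-t^2/2}\big)^n\ge e^{-\delta_0m},$$
provided that $m$ exceeds an absolute constant. We may therefore add an element of $\mathcal K$ to $y$ so as to reduce $m$ by a factor at least $1-\epsilon_0$.

After $O(\log n)$ steps only $O(1)$ coordinates lie in $(-1,1)$. We round these arbitrarily, which changes both norms by $O(1)$, in view of \eqref{Spectral}. The successive values of $m$ decrease geometrically, so the sum of $\sqrt{m\log(2n/m)}$ over all steps is $O(\sqrt n)$. The lemma follows from the triangle inequality.
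\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{Main}]
Let $T$ be the circulant tournament with matrix $\varepsilon_y(x'-x)$, where $y$ is given by Lemma \ref{Signs}. Let $\sigma$ be any ranking. We use the dyadic decomposition of \cite[Section 9.1]{AS}. For a power of two $k<n$ and an integer $j\ge0$, let $A_{k,j}$ and $B_{k,j}$ be the sets of vertices whose ranks lie in $(2jk,(2j+1)k]$ and $((2j+1)k,(2j+2)k]$ respectively.

Each pair $x,x'$ with $\sigma(x)<\sigma(x')$ belongs to exactly one product $A_{k,j}\times B_{k,j}$. So the number of arcs consistent with $\sigma$ is
$$\frac12\binom n2+\frac12\sum_k\sum_jD_y(A_{k,j},B_{k,j}).$$
For a given $k$, at most $n/k$ of these products are non-empty. By \eqref{Spectral} and Lemma \ref{Signs}, each contributes $O(\min(k\sqrt n,\,k^{3/2}(\log n)^4))$. Therefore
$$\Delta(T)\ll\sum_{k=2^i<n}\min\big(n^{3/2},\ n\sqrt k\,(\log n)^4\big).$$
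The terms with $k\le n/(\log n)^8$ add up to $O(n^{3/2})$, and there are $O(\log\log n)$ other terms. Hence $\Delta(T)\ll n^{3/2}\log\log n$.
\end{proof}

\end{document}
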